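\documentclass[prb,aps,amsmath,amssymb,reprint]{revtex4-1}
\begin{document}

\title{Composite Weak Links and the Critical Luttinger Parameter of One-Dimensional Disordered Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The current theory of the strong-disorder superfluid--insulator transition in one dimension puts the critical Luttinger parameter at $K_c=1/\zeta$, where $\zeta$ is a microscopic exponent of weak links that is supposed not to renormalize. We prove that this relation fails for particle-hole symmetric bosons, described by the XY model with columnar disorder. With no hydrodynamic or renormalization-group assumption, we show that the stiffness and compressibility always self-average, and that every superfluid state has $K\ge 1/\zeta_*$, where $\zeta_*$ is the exponent of composite barriers. Whenever weak links obey the postulated power law with $\zeta<1/2$, chains of such links make $\zeta_*$ strictly smaller than $\zeta$. For the scratched-XY model we obtain explicit bounds, which exclude the published critical value.
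\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Giamarchi and Schulz showed that weak disorder destroys one-dimensional superfluidity at a universal value of the Luttinger parameter $K=\pi\sqrt{\Lambda\kappa}$, where $\Lambda$ is the superfluid stiffness and $\kappa$ the compressibility \cite{GS}. This value is $3/2$ for the transition to the Bose glass. In the particle-hole symmetric case, where the insulator is a Mott glass, it is $2$. Whether strong disorder changes the answer has been debated ever since. Rare weak links can destroy the stiffness even of a classical field \cite{Alexander}, and the real-space renormalization group (RG) of Altman {\it et al.} predicts that they drive a quantum transition at a non-universal $K_c$ \cite{Altman}.

Pollet, Prokof'ev, and Svistunov argued in Ref.~\onlinecite{PPS13} that the stiffness self-averages at criticality. They concluded that weak links produce only a long classical flow and leave $K_c$ universal. They later withdrew this conclusion \cite{PPS14}, having included the Kane-Fisher renormalization of links by phonons \cite{KF}. The resulting scratched-XY theory \cite{PPS14,Yao} postulates that the weakest link in a system of size $L$ has width $\propto\ln L$ and strength $\propto L^{-(1-\zeta)}$, without logarithmic corrections. It holds that $\zeta$ is not renormalized, and that at strong disorder
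\begin{equation}
K_c=1/\zeta .
\label{sXY}
\end{equation}
Simulations support a non-universal $K_c$ \cite{Vojta,Doggen}, and the underlying single-link physics has been tested \cite{Lemarie}. Equation~(\ref{sXY}) was reported to hold in a model designed so that $\zeta$ is known exactly \cite{Pfeffer}. Reference~\onlinecite{Colbois} gives a recent account of the subject. To our knowledge, neither Eq.~(\ref{sXY}) nor the inequality $K_c\ge1/\zeta$ has been derived from a microscopic model without RG assumptions.

In this paper we treat the particle-hole symmetric problem rigorously. We introduce the exponent $\zeta_*$ of barriers that may consist of many links, and prove that
\begin{equation}
\Lambda>0\quad\Longrightarrow\quad K\ \ge\ 1/\zeta_*\ >\ 1/\zeta .
\label{main}
\end{equation}
The first inequality is Theorem 2. The second, Theorem 3, holds throughout the strong-disorder regime $0<\zeta<1/2$ under the postulate of the scratched-XY theory itself. Thus a transition in this regime can occur neither at the universal value nor at $1/\zeta$. Along the way we extend self-averaging from the critical line to all parameters (Theorem 1), without the composition law assumed in Ref.~\onlinecite{PPS13}.

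The main tool is an inequality that bounds phase correlations by the response of finite blocks to a twist. It gives the Kane-Fisher decay with the {\it fully renormalized} $K$. The criterion obtained by combining this decay with the statistics of barriers is the one found heuristically in Ref.~\onlinecite{PPS14}. The idea that merging weak links shifts their exponent is due to Altman {\it et al.} \cite{Altman}; this effect was judged irrelevant in Refs.~\onlinecite{PPS14,Yao,Pfeffer}.

Our results exclude values of $K$. We do not prove that a superfluid exists at strong disorder, which all the scenarios above take for granted, or that our bound is attained. Neither is needed to rule out Eq.~(\ref{sXY}).

Section~\ref{sec:2} derives the bound $K\ge1/\zeta_*$. Section~\ref{sec:3} deals with the statistics of barriers and proves $\zeta_*<\zeta$. Section~\ref{sec:4} gives explicit bounds for the model of Ref.~\onlinecite{Pfeffer}, and Sec.~\ref{sec:5} concludes.

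\section{Theoretical Analysis}
\label{sec:2}

\subsection{Model and standard inequalities}

We use the usual discrete-time representation of the ground state of a Josephson chain without offset charges \cite{Wallin,Vojta}. The phases $\theta_{x,\tau}$ on the square lattice have the weight
\begin{equation}
\exp\sum_{x,\tau}\left[J_x\cos\nabla_x\theta+Q_x\cos\nabla_\tau\theta\right],
\label{model}
\end{equation}
where $\nabla$ denotes a forward difference. The pairs $(J_x,Q_x)$ are independent and identically distributed, with $0<J_x,Q_x\le\beta$ for some constant $\beta$. An overbar denotes the disorder average. The letters $c$ and $C$ stand for positive constants that may change from line to line, and do not depend on the system size or the disorder realization.

The sites with a given $x$ form {\it column} $x$. The bonds between columns $x$ and $x+1$ form {\it link} $x$. A {\it strip} $\Omega$ is a finite set of consecutive columns, infinite in time. For an isolated strip with free edges we write
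\begin{align*}
G_\Omega(u,v)&=\langle\cos(\theta_u-\theta_v)\rangle_\Omega ,\\
\chi_\Omega(x,y)&=\sum_\tau G_\Omega\big((x,0),(y,\tau)\big).
\end{align*}
We need three published inequalities for ferromagnetic XY models.

(i) The function $G$ is non-negative and non-decreasing in every coupling \cite{Ginibre}. In particular, the limit of infinite time exists. If $\Omega$ has at most $d$ columns, we may send all $J_x$ to infinity and all $Q_x$ to $\beta$. This gives $G_\Omega\le q^{|\tau|}$, where $\tau$ is the time separation and $q=I_1(\beta d)/I_0(\beta d)$ is the mean cosine on a single bond of strength $\beta d$. Integration by parts on that bond yields $q=\beta d\,\langle\sin^2\theta\rangle\le\beta d(1-q^2)$. Hence $X=(1+q)/(1-q)\ge1$ obeys $X-1/X\le4\beta d$, and
\begin{equation}
\chi_\Omega\le X_d\equiv4\beta d+1,\qquad
G_\Omega\le e^{-|\tau|/(2\beta d+1)} .
\label{grain}
\end{equation}

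(ii) Split the bonds into an inner and an outer system that share only a set $Y$ of sites. For an inner site $u$ and an outer site $v$, the Simon-Lieb-Rivasseau inequality \cite{SLR} reads $G(u,v)\le\sum_{b\in Y}G_{\rm in}(u,b)G(b,v)$. We take as the inner system a strip $\Omega$ together with the bonds $ab$ that leave it. Each $b$ then hangs on a single bond, which contributes a factor $I_1(J_{ab})/I_0(J_{ab})\le J_{ab}/2$. So, for $u\in\Omega$ and $v\notin\Omega$,
\begin{equation}
G(u,v)\le\sum_{a\in\Omega,\,b\notin\Omega}G_\Omega(u,a)\,\frac{J_{ab}}{2}\,G(b,v).
\label{SL}
\end{equation}

(iii) Adding terms $h_a\cos\theta_a$ with $h_a\ge0$ to the exponent does not increase $\langle\sin\theta_u\sin\theta_v\rangle$ \cite{transverse}. Without such terms this average equals $G(u,v)/2$.

\subsection{An inequality for complex twists}

Consider a finite lattice with couplings $J_e\ge0$ on oriented bonds $e$. Fix $\theta=0$ on a set $B$ of sites. For a complex gauge field $A$, put
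\begin{align*}
Z_B(A)&=\int\prod_{u\notin B}\frac{d\theta_u}{2\pi}\,
e^{\sum_eJ_e\cos(\nabla_e\theta+A_e)},\\
M_B(g)&=Z_B(ig)/Z_B(0)\qquad(g\ {\rm real}).
\end{align*}
Fourier expansion shows that $M_B(g)=\langle e^{g\cdot j}\rangle$. Here the integer currents $j_e$ have the weight $\prod_eI_{j_e}(J_e)$ and are conserved outside $B$. The function $M_B$ is even, and it factorizes over the regions into which $B$ cuts the lattice. A bond with both ends in $B$ contributes the factor
\begin{equation}
\exp[J_e(\cosh g_e-1)]\ge1 .
\label{bare}
\end{equation}

{\it Lemma 1.} For real $A$ and $g$,
\begin{equation}
|Z_B(A+ig)|\le Z_B(A)\,M_B(g).
\label{key}
\end{equation}

The proof uses Ginibre's duplicated variables \cite{Ginibre}, which were applied to real twists in Ref.~\onlinecite{MMP}. In a product of two partition functions substitute $\theta=\psi+\psi'$ and $\theta'=\psi-\psi'$. This substitution preserves the uniform measure on angles. Each bond then carries
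\[
2J_e\cos\Big(\nabla_e\psi+\frac{A_e+A'_e}{2}\Big)
\cos\Big(\nabla_e\psi'+\frac{A_e-A'_e}{2}\Big).
\]
Expanding the exponentials, we find
\begin{equation}
Z_B(A)Z_B(A')=\sum_nc_nF_n\Big(\frac{A+A'}{2}\Big)F_n\Big(\frac{A-A'}{2}\Big),
\label{gram}
\end{equation}
where $c_n=\prod_e(2J_e)^{n_e}/n_e!\ge0$, and $F_n(A)$ is the integral of $\prod_e\cos^{n_e}(\nabla_e\psi+A_e)$. Note that $F_n(A^*)=F_n(A)^*$. With $z=(A+ig)/2$, Eq.~(\ref{gram}) gives
\begin{align*}
Z_B(A+ig)Z_B(0)&=\sum_nc_nF_n(z)^2,\\
Z_B(A)Z_B(ig)&=\sum_nc_n|F_n(z)|^2 .
\end{align*}
The triangle inequality proves the lemma.

We use two consequences. First, let $B\subset B'$. The phases on $B'\setminus B$ can be regarded as a real gauge field in $Z_{B'}$. Integrating Eq.~(\ref{key}) over them gives
\begin{equation}
M_B(g)\le M_{B'}(g).
\label{mono}
\end{equation}
Monotonicity properties of this kind are known for lattice Gaussians and height functions \cite{RSD,heights}.

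Second, take any real function $f$ on the sites, and shift $\theta\to\theta+if$ in the integral for $G(u,v)=\langle e^{i(\theta_u-\theta_v)}\rangle$. Integrate first over the phases outside a set $B$ containing $u$ and $v$, and apply Eq.~(\ref{key}). The result is
\begin{equation}
G(u,v)\le e^{-(f_u-f_v)}M_B(\nabla f).
\label{block}
\end{equation}
When $B$ contains all sites, this is the McBryan-Spencer bound \cite{MS}, which involves the bare couplings. When $B$ is a sparse grid, all fluctuations inside its cells, vortices included, are retained exactly.

\subsection{Self-averaging}

We define the stiffness through twisted boundary conditions \cite{FBJ}. Fix $\theta_{x,\tau}=\varphi_xx+\varphi_\tau\tau$ on the boundary of the square $[0,L]^2$, keep the boundary bonds in the weight, and put
\begin{equation}
S_\mu(L)=-\frac{\partial^2\ln Z}{\partial\varphi_\mu^2}\Big|_{\varphi=0}
=\Big\langle\Big(\sum_{e\parallel\mu}j_e\Big)^2\Big\rangle
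\label{S}
\end{equation}
for $\mu=x,\tau$. The second form follows by a gauge transformation, with $B$ the boundary. The mixed derivative vanishes by time reflection. By Eqs.~(\ref{bare}) and (\ref{mono}), $0\le S_\mu\le\beta L(L+1)$.

{\it Theorem 1.} For any distribution of the couplings, $S_x(L)/L^2$ and $S_\tau(L)/L^2$ converge in mean, and hence in probability, to the non-random limits
\begin{equation}
\Lambda=\inf_\ell\overline{S_x(\ell)}/\ell^2,\qquad
\kappa=\inf_\ell\overline{S_\tau(\ell)}/\ell^2 .
\label{inf}
\end{equation}

To see this, tile the square with $\ell\times\ell$ squares. Add their boundaries and the leftover margin to $B$. Equation~(\ref{mono}), taken to second order in $g$, gives
\[
S_x(L)\le\sum_{\rm squares}S_x({\rm square})+C\ell L .
\]
Counting shared bonds twice has only increased the right-hand side. Squares without a common column are independent, so the law of large numbers gives $\limsup S_x(L)/L^2\le\Lambda$ almost surely. The variable $S_x(L)/L^2$ is bounded and its mean is at least $\Lambda$. It therefore converges to $\Lambda$ in mean. The same argument applies to $S_\tau$, which proves the theorem. This use of subadditivity is standard in homogenization theory.

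From now on $K=\pi\sqrt{\Lambda\kappa}$, and {\it superfluid} means $\Lambda>0$. Appendix~\ref{app} shows that $\Lambda$ and $\kappa$ are also the curvatures of the bulk free energy.

\subsection{Kane-Fisher decay with the macroscopic $K$}

{\it Lemma 2.} Fix $K'>K$ and $b>0$. With probability tending to one as $L\to\infty$, the bound
\begin{equation}
G_\Omega(u,v)\le C\left(\frac{\ln^2L}{1+|\tau_u-\tau_v|}\right)^{1/K'}
\label{KF}
\end{equation}
holds simultaneously for all strips $\Omega\subset[-L,2L]$ and all sites $u,v\in\Omega$ that each lie within $b\ln^2L$ columns of an edge of $\Omega$. The two edges may be the same or different.

For the proof, choose $\Lambda'>\Lambda$ and $\kappa'>\kappa$ with $\pi\sqrt{\Lambda'\kappa'}=K'$. Fix $\ell$ such that $\overline{S_x(\ell)}<\Lambda'\ell^2$ and $\overline{S_\tau(\ell)}<\kappa'\ell^2$. Tile the plane with a rectangular array of {\it cells}, each a horizontal row of $n=\lceil\ln^2L\rceil$ squares of side $\ell$. A cell has width $w=n\ell$. We apply Hoeffding's bound for sums of bounded independent variables to the even and odd squares separately. It shows that, except with probability $Ce^{-cn}$, the squares of a given cell satisfy
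\begin{equation}
\sum S_x\le\Lambda'w\ell,\qquad\sum S_\tau\le\kappa'w\ell .
\label{cell}
\end{equation}
Cells related by a time shift are identical, and $Le^{-cn}\to0$. We may thus assume Eq.~(\ref{cell}) for all cells meeting $[-L,2L]$. The rest of the argument is deterministic.

Measure distances by $r=(x^2/\Lambda'+\tau^2/\kappa')^{1/2}$, and let $r_u$ and $r_v$ be the distances from $u$ and $v$. Put $R=|\tau_u-\tau_v|/(3\sqrt{\kappa'})$, and let $r_0$ be a large fixed multiple of $w$. If $R\le r_0$, Eq.~(\ref{KF}) follows from $G\le1$. Otherwise take
\[
f=\frac{\lambda(r_u)-\lambda(r_v)}{K'},\quad
\lambda(r)=\max\Big\{0,\ln\frac{R}{\max(r,r_0)}\Big\}.
\]
This function varies only in two disjoint annuli $r_0\le r\le R$, and
\begin{equation}
f_u-f_v=(2/K')\ln(R/r_0).
\label{gain}
\end{equation}
Call a cell regular if it lies inside $\Omega$ and inside one of the annuli. Let $B$ consist of all sites of $\Omega$ except the interior sites of the squares of regular cells. Then $\ln M_B(\nabla f)$ is at most the sum of $\ln M$ over these squares, plus the contributions (\ref{bare}) of the remaining bonds.

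A remaining bond with $\nabla_ef\neq0$ lies within $O(w)$ of an edge of $\Omega$ or of the boundary of an annulus. It contributes $O[1/\max(r,r_0)^2]$. The sum over all such bonds is $O(w/r_0)=O(1)$.

For a square of fixed size, $\ln M(g)=\langle(g\cdot j)^2\rangle/2+O(|g|^4)$. The error is uniform in the couplings, because Eqs.~(\ref{bare}) and (\ref{mono}) bound all moments of $j$. In a regular cell at distance $r$, the gradient of $f$ is $O(1/r)$ and is constant up to $O(w/r^2)$. By Eq.~(\ref{cell}), the cell contributes at most
\[
\int_{\rm cell}\Big[\frac{\Lambda'}{2}(\partial_xf)^2+\frac{\kappa'}{2}(\partial_\tau f)^2+\frac{Cw}{r^3}\Big]dx\,d\tau .
\]
The last term sums to $O(w/r_0)$. The first two terms add up to $1/(2K'^2r^2)$, and the area element is $(K'/\pi)\,r\,dr\,d\phi$.

Apart from a layer of width $O(w)$, which again contributes $O(1)$, the strip lies on one side of the column of $u$. The same is true for $v$. In each annulus the angle $\phi$ therefore covers at most $\pi$, and the annulus contributes at most $\ln(R/r_0)/(2K')+O(1)$. Altogether,
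\[
\ln M_B(\nabla f)\le(1/K')\ln(R/r_0)+C .
\]
With Eqs.~(\ref{block}) and (\ref{gain}) this gives $G_\Omega\le C(r_0/R)^{1/K'}$, uniformly in the time extent of the lattice. The lemma is proved.

\subsection{Barriers and the lower bound on $K$}

A {\it barrier} $W$ is any set of consecutive links $x_1,\dots,x_2$. Its width is the number of links, and it encloses the columns $x_1+1,\dots,x_2$. Its {\it transparency} is $t(W)=J_{x_1}/2$ for a single link, and
\begin{equation}
t(W)=\frac{J_{x_1}}{2}\,\chi_{[x_1+1,\,x_2]}(x_1+1,x_2)\,\frac{J_{x_2}}{2}
\label{t}
\end{equation}
otherwise. Physically, $2t$ is the Josephson coupling across $W$ to lowest order in its outer links. It contains no renormalization by phonons outside $W$. Disjoint barriers have independent transparencies.

Let $P(\epsilon)$ be the probability that a given link is the first link of a barrier with $t\le\epsilon$ and width at most $\ln^2\epsilon$. Define
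\begin{equation}
\alpha_*=\liminf_{\epsilon\to0}\frac{\ln P(\epsilon)}{\ln\epsilon},\qquad
\zeta_*=1-\frac1{\alpha_*}.
\label{zetastar}
\end{equation}

{\it Theorem 2.} Let $\alpha_*<\infty$. If $\Lambda>0$, then $\zeta_*>0$ and $K\ge1/\zeta_*$.

We first adapt Eq.~(\ref{SL}) to barriers. Let a strip $\Omega$ end at column $x_2$, and let $x\le x_1$ be one of its columns. Applying Eq.~(\ref{SL}) within $\Omega$ to the columns enclosed by $W$, we get
\begin{equation}
\chi_\Omega(x,x_2)\,J_{x_2}/2\le\chi_\Omega(x,x_1)\,t(W).
\label{peel}
\end{equation}
For a single link this is an identity.

Next, take two disjoint barriers $W_-$ and $W_+$ in a larger strip $\Omega_0$. We call the columns between them a {\it grain}. Let $\Omega$ be the grain together with the columns enclosed by $W_\pm$. Let $y_\pm$ be the end columns of the grain, and $z_\pm$ the columns just beyond the two barriers. For a set $V$ of sites outside $\Omega$, put
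\[
h(x)=\sup_\tau\sum_{v\in V}G_{\Omega_0}\big((x,\tau),v\big).
\]
For any column $x$ of the grain, Eqs.~(\ref{SL}) and (\ref{peel}) give
\begin{equation}
h(x)\le\sum_\pm\chi_\Omega(x,y_\pm)\,t(W_\pm)\,h(z_\pm).
\label{step}
\end{equation}
If $\Omega$ reaches an edge of $\Omega_0$, the corresponding term is absent.

Now suppose that $\zeta_*\le0$ or $K<1/\zeta_*$. We show that $\Lambda=0$. In either case there are $K'>\max(K,1)$ and $s>s'>\alpha_*$ with
\begin{equation}
s\,(1-1/K')<1 .
\label{choice}
\end{equation}
Let $\epsilon\to0$ along a sequence for which $P(\epsilon)\ge\epsilon^{s'}$. Put $D=\lceil\epsilon^{-s}\rceil$, $L=D^8$, and $\Omega_0=[-L,2L]$. Divide the links of $\Omega_0$ into segments of length $D$. The probability that some segment contains no barrier with $t\le\epsilon$ and width at most $\ln^2\epsilon$ is bounded by
\[
3L\exp\big[-\epsilon^{s'-s}/(2\ln^2\epsilon)\big]\to0 .
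\]
With probability tending to one, we can thus select such a barrier in every segment and also use Eq.~(\ref{KF}). Lemma 2 covers all strips at once, so the selection does not affect its validity.

Each resulting strip $\Omega$ has at most $2D$ columns, and the ends of its grain are within $O(\ln^2L)$ of its edges. Use Eq.~(\ref{KF}) for $|\tau|\le D\ln^2L$ and Eq.~(\ref{grain}) for larger times. If $x$ is an end column of the grain, then by Eq.~(\ref{choice})
\[
\chi_\Omega(x,y_\pm)\,t(W_\pm)\le C\epsilon D^{1-1/K'}\ln^2L\le1/4
\]
for small $\epsilon$.

The columns $z_\pm$ are end columns of the neighboring grains, so Eq.~(\ref{step}) can be iterated. Take $u,v\in[0,L]^2$ and $V=\{v\}$, and start from the column of $u$. The first step costs at most a factor $CD$ by Eq.~(\ref{grain}). [If $u$ is enclosed by a barrier, use Eq.~(\ref{SL}) for this step.] Each further step gains a factor $1/2$. At least $|x_u-x_v|/D-C$ steps can be made before we meet $v$ or an edge of $\Omega_0$. Therefore
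\begin{equation}
G_{\Omega_0}(u,v)\le CD\,2^{-|x_u-x_v|/D}.
\label{decay}
\end{equation}

It remains to convert this decay into a bound on $S_x(L)$. Let $H_{uv}$ be the Hessian of $-\ln Z$ with respect to the boundary phases of the square, taken at zero. Its rows sum to zero by rotation invariance, so
\[
S_x(L)=-\frac12\sum_{u\ne v}H_{uv}(x_u-x_v)^2 .
\]
The boundary bonds contribute at most $2\beta L$. Apart from these, $-H_{uv}=J_{uu'}J_{vv'}\langle\sin\theta_{u'}\sin\theta_{v'}\rangle$, where $u'$ and $v'$ are the interior neighbors of $u$ and $v$. The fixed boundary acts on the interior as a non-negative field. Inequalities (iii) and (i) then give
\[
S_x(L)\le2\beta L+\frac{\beta^2}{4}\sum_{u\ne v}(x_u-x_v)^2\,G_{\Omega_0}(u',v').
\]
There are $O(LD^2)$ boundary pairs with $0<|x_u-x_v|\le2D^2$, and they contribute $O(LD^6)=O(L^{7/4})$. By Eq.~(\ref{decay}), the more distant pairs contribute $O(L^4D\,2^{-D})$. Hence $S_x(L)/L^2\to0$ in probability along our sequence. Theorem 1 gives $\Lambda=0$, which proves Theorem 2.

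\section{Statistics of Barriers. Theorem of Exponent Renormalization}
\label{sec:3}

In terms of transparencies, the postulate of the scratched-XY theory [Eqs.~(3)--(5) of Ref.~\onlinecite{Yao}] is the following condition. We need only the half of it that asserts the presence of weak links.

(H) There are constants $c$ and $C$ such that, for all large $L$, a chain of $L$ links contains with probability at least $c$ a barrier with $t\le CL^{-(1-\zeta)}$ and width at most $C\ln L$.

The barriers in (H) may be single links, insulating regions, or any other complexes.

{\it Theorem 3.} If (H) holds with $\zeta<1/2$, then $\zeta_*<\zeta$.

We prove this by placing barriers in series. Let $W_0$ be link $0$, and let $W_1,\dots,W_k$ be successive disjoint barriers to its right, with transparencies $t_i$. Grain $i$ lies between $W_{i-1}$ and $W_i$. Suppose that this grain and the columns enclosed by its two barriers comprise at most $d_i\le N$ columns. Suppose also that, for some $0<\eta\le1$ and all $i\ge1$,
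\begin{equation}
(1+\eta^2)X_N\,t_i\le\eta .
\label{weak}
\end{equation}
Put $\rho_i=(1+\eta^2)X_{d_i}t_i\le\eta$. We claim that the barrier $W$ running from link $0$ to the last link of $W_k$ satisfies
\begin{equation}
t(W)\le\frac\beta2\,X_{kN}\prod_{i=1}^k\rho_i .
\label{series}
\end{equation}

To verify this, let $\Omega_0$ be the strip enclosed by $W$, and let $V$ be the last column of grain $k$. Let $h_i$ be the maximum of $h(x)$ over grain $i$, and set $h_0=0$. For $1\le i<k$, Eqs.~(\ref{step}) and (\ref{grain}) give
\[
h_i\le X_{d_i}\,(t_{i-1}h_{i-1}+t_ih_{i+1}).
\]
If $h_{i-1}\le\eta h_i$, the first term on the right is at most $\eta^2h_i/(1+\eta^2)$ by Eq.~(\ref{weak}); for $i=1$ it vanishes. Then $h_i\le\rho_ih_{i+1}\le\eta h_{i+1}$. By induction, $h_1\le\rho_1\cdots\rho_{k-1}h_k$. Finally, $h_k\le X_{kN}$ by Eq.~(\ref{grain}), and $t(W)\le(\beta/2)h_1t_k$ by Eq.~(\ref{peel}). Since $t_k\le\rho_k$, Eq.~(\ref{series}) follows.

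{\it Lemma 3.} Suppose that the $W_i$ are produced by independent, identically distributed trials. A successful trial delivers a barrier that meets the above conditions, with fixed $N$ and $\eta$, and determines its factor $\rho$. If, for some $s>0$,
\begin{equation}
\Phi(s)\equiv\overline{\rho^{-s}\,{\bf 1}_{\rm success}}>1,
\label{Phi}
\end{equation}
then $\alpha_*<s$.

This follows by the usual exponential tilting. Discarding very small values of $\rho$, we may assume that $\ln\rho$ is bounded and $1<\Phi<\infty$. Reweight the successful trials by $\rho^{-s}/\Phi$. In the reweighted distribution $\ln(1/\rho)$ has a mean $\nu$, which is positive because $\Phi>1$. The sum of $k$ such terms lies within $k^{2/3}$ of $k\nu$ with probability tending to one. In the original distribution, this event has probability at least $\Phi^ke^{-sk\nu-o(k)}$. When it occurs, Eq.~(\ref{series}) gives $t(W)\le\epsilon_k=e^{-k\nu+o(k)}$. The width of $W$ is at most $kN+1$, which is below $\ln^2\epsilon_k$ for large $k$. Hence $\alpha_*\le s-(\ln\Phi)/\nu$, as required.

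We now apply Lemma 3 with $s=\alpha\equiv1/(1-\zeta)<2$. Take a large number $m_0$. For $m_0\le m\le2m_0$, use (H) with $L=\lceil(Ce^m)^\alpha\rceil$. With probability at least $c$, the chain then contains a barrier with $t\le e^{-m}$ and width at most $w/2$. Here $w$ is an even integer of order $m_0$, the same for all these $m$.

Cover the chain by at most $2L/w+1$ windows of $w$ links, overlapping by halves. The barrier lies inside one of them. By the union bound, the smallest transparency $t$ among the barriers in a single window satisfies
\[
{\rm Prob}[\,t\le e^{-m}\,]\ge c\,m_0\,e^{-\alpha m}.
\]
Consequently,
\[
\overline{t^{-\alpha}\,{\bf 1}_{t\le e^{-m_0}}}
\ge\alpha\!\int_{m_0}^{2m_0}\!\!e^{\alpha m}\,{\rm Prob}[\,t\le e^{-m}\,]\,dm\ge c\,m_0^2 .
\]

Divide the links to the right of link $0$ into consecutive disjoint windows of length $w$. Trial $i$ selects the least transparent barrier in window $i$, and succeeds if $t_i\le e^{-m_0}$. Take $d_i=N=2w$ and $\eta=1$. Since $X_{2w}=O(m_0)$, Eq.~(\ref{weak}) holds for large $m_0$, and
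\begin{equation}
\Phi(\alpha)\ge(2X_{2w})^{-\alpha}\,c\,m_0^2\ge c\,m_0^{2-\alpha}.
\end{equation}
This exceeds unity for large $m_0$. Thus $\alpha_*<\alpha$, which proves Theorem 3 and Eq.~(\ref{main}).

It may help to see why the analysis of pairs of links in Refs.~\onlinecite{PPS14,Yao} does not detect this effect. It finds that a pair with a prescribed ratio of strengths contributes no more than a single link does. However, a given small product $t_1t_2$ can be shared between two links in $\sim\ln(1/t_1t_2)$ comparably probable ways, and these must be added. Longer chains bring higher powers of the logarithm, and their sum changes the exponent. The same convolution drives the flow of the exponent in Ref.~\onlinecite{Altman}.

Nor can one restore the postulate by counting more complexes as microscopic links. Theorem 3 applies to the enlarged population as well. In particular, if $\zeta_*<1/2$, then (H) is false with $\zeta=\zeta_*$.

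\section{Illustrative Example}
\label{sec:4}

\subsection{Model and technique}

The scratched-XY model of Ref.~\onlinecite{Pfeffer} is Eq.~(\ref{model}) with $Q_x=\beta=1/T$ and $J_x=\xi_x/T$, where
\[
{\rm Prob}[\,\xi_x\le\xi\,]=\xi^{\alpha},\qquad0\le\xi\le1,\qquad\alpha=1/\Gamma .
\]
Here $0<\Gamma<1$, and the microscopic exponent is $\zeta=1-\Gamma$.

We apply Lemma 3 to single links. Choose $N$ and $\eta$ such that
\[
\xi_*\equiv\frac{2\eta T}{(1+\eta^2)X_N}<1 .
\]
Call a link weak if $\xi_x\le\xi_*$. This is condition (\ref{weak}), and it has probability $p=\xi_*^\alpha$. A trial moves on to the next weak link, and succeeds if the distance $d$ to it is at most $N$. For $s<\alpha$,
\begin{equation}
\Phi(s)=\frac{\alpha\,\xi_*^{\alpha-s}}{\alpha-s}\sum_{d=1}^N(1-p)^{d-1}
\left[\frac{2T}{(1+\eta^2)X_d}\right]^s .
\label{PhisXY}
\end{equation}
This diverges as $s\to\alpha$. In this model, therefore, $\zeta_*<1-\Gamma$ for all $\Gamma$ and all $T>0$.

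\subsection{The results}

For $T\le2$ take $N=\eta=1$. Then $\Phi(s)=p\alpha/(\alpha-s)$, so $\alpha_*\le\alpha(1-p)$. By Theorem 2, a superfluid must have $\Gamma<1-p$ and
\begin{equation}
K\ \ge\ \frac{1-p}{1-\Gamma-p}\ >\ \frac1{1-\Gamma},\qquad
p=\Big(\frac{T^2}{4+T}\Big)^{1/\Gamma}.
\label{explicit}
\end{equation}

The bound applies at the transition itself. By Eq.~(\ref{inf}), $\Lambda$ and $\kappa$ are infima of continuous functions of $(T,\Gamma)$, so $K$ is upper semicontinuous. By Theorem 2 the superfluid region coincides with the set $K\ge1$, which is therefore closed. Every point of the phase boundary is thus superfluid. Since the bound (\ref{explicit}) is continuous in the parameters, it also holds for any limit of $K$ taken from the superfluid side.

Longer grains improve the estimate. Reference~\onlinecite{Pfeffer} reports $\Gamma_c=0.764(2)$ and $K_c=4.24(4)$ at $T=0.2$, from fits to the scratched-XY flow equations. At this temperature take $N=100$, $\eta=0.1$, and $s=22/17$, so that $\xi_*\approx1.98\times10^{-5}$. The square bracket in Eq.~(\ref{PhisXY}) equals $1/[50.5\,(d+0.05)]$. If $\Gamma\ge0.762$ and $\alpha>s$, then $\alpha-s<0.01822$, and
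\begin{gather*}
\frac{\alpha}{\alpha-s}>72,\quad\xi_*^{\alpha-s}>0.82,\quad50.5^{-s}>0.0062,\\
\sum_{d=1}^{100}(1-p)^{d-1}(d+0.05)^{-s}>2.9 .
\end{gather*}
For the last estimate we used $(1-p)^{99}>0.998$ and convexity: the sum of $(d+0.05)^{-s}$ exceeds the integral from $1$ to $100$ plus half of the first term, which is more than $2.47+0.46$. The product of the four numbers exceeds $1.06$, so $\alpha_*<22/17$. If $\alpha\le s$, this follows already from $\alpha_*<\alpha$. Hence
\begin{equation}
\Lambda=0\quad{\rm or}\quad K>4.4\qquad(T=0.2,\ \Gamma\ge0.762).
\end{equation}
The reported pair $(\Gamma_c,K_c)$ lies in the forbidden region. Our bound is conservative, since Eq.~(\ref{grain}) treats every grain as rigid.

Reference~\onlinecite{Pfeffer} also found that the far tail of the barrier distribution keeps its bare exponent in samples of sizes 8, 16, and 32. This does not conflict with our results. For a barrier of fixed width $n$, keeping only one row of bonds gives $t\ge\prod_x(cJ_x)$ by inequality (i). Thus
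\[
{\rm Prob}[\,t\le\epsilon\,]\le C_n\,\epsilon^{\alpha}\ln^{n-1}(1/\epsilon),
\]
and the tail exponent at any fixed size is indeed $\alpha$. The limits $\epsilon\to0$ and $n\to\infty$ do not commute. The barriers of Lemma 3 contain a number of weak links that grows as $\ln(1/\epsilon)$.

\section{Conclusion}
\label{sec:5}

We have proved that a particle-hole symmetric disordered superfluid in one dimension cannot have a Luttinger parameter below $1/\zeta_*$, although its stiffness and compressibility always self-average. The Kane-Fisher mechanism of Ref.~\onlinecite{PPS14} and the merging of links of Ref.~\onlinecite{Altman} both enter this bound. The first sets the relation between $K$ and the exponent. The second makes that exponent strictly smaller than the microscopic one, so that $K_c=1/\zeta$ cannot hold.

Two questions remain open. One is whether the critical point obeys $K_c=\max(2,1/\zeta_*)$, which we regard as a natural conjecture. The other is the extension to the Bose glass. A random chemical potential makes the weight (\ref{model}) complex, and the inequalities used here then cease to apply.

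\appendix
\section{Thermodynamic Meaning of $\Lambda$ and $\kappa$}
\label{app}

Let $M_L(g)$ be the function $M_B$ for the square $[0,L]^2$ with fixed boundary and a uniform field $g=(g_x,g_\tau)$. The component $g_\tau$ is the chemical potential, and $g_x$ is conjugate to the current. The tiling argument of Theorem 1 shows that the bulk limit
\[
\Pi(g)=\lim_{L\to\infty}\overline{\ln M_L(g)}/L^2=\inf_\ell\overline{\ln M_\ell(g)}/\ell^2
\]
exists. The second form bounds the curvatures of $\Pi$ at $g=0$ from above by $\Lambda$ and $\kappa$.

For the converse, note that $F_n(-A)=F_n(A)$, so $F_n(ig)$ is real. Apply the Cauchy-Schwarz inequality to Eq.~(\ref{gram}) with $A=A'=ig$, as is done for lattice Gaussians in Ref.~\onlinecite{RSD}. This gives $M_L(g)^4\le M_L(2g)$. By iteration,
\[
\ln M_L(g)\ge\lim_{k\to\infty}4^k\ln M_L(2^{-k}g)=\tfrac12(S_xg_x^2+S_\tau g_\tau^2).
\]
Therefore $\Pi(g)=(\Lambda g_x^2+\kappa g_\tau^2)/2+o(g^2)$. The limits of large size and small field commute.

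Simulations usually estimate these two coefficients from winding numbers on a torus. The relation between such estimators and the bulk coefficients is part of the hydrodynamic description adopted in Refs.~\onlinecite{PPS13,PPS14,Yao,Pfeffer}. We have neither proved it nor used it in the theorems.

\end{document}
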